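\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\gmax}{g_{\max}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1:}\ }

\begin{document}
\title{Tracking, condensation and locking in a free boundary problem for cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

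\begin{abstract}
We study a mass-conserving obstacle problem for the density of an active protein on a cell membrane when the external signal varies on a time scale $\delta$. The signal may be periodic or any stationary ergodic process. For small mass $m$ the protein is known to follow the maximum of a slowly varying signal. We show that, unless some point is a maximum at all times, it does so if and only if $m/\delta\to0$, and we determine what happens otherwise. There is a critical value of $m/\delta$. Below it the protein forms a unique time-dependent cloud of bounded density. Above it the cloud is saturated and the excess mass condenses on a fixed deterministic set. This set need not contain a maximum of the signal at any time, nor a maximum of its mean. We also derive the homogenized free boundary problem at fixed mass and compute the transition for a rotating gradient.
\end{abstract}

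\section{Introduction}

A cell is polarized when some of its proteins are distributed unevenly, so that it has a front and a back. Often the direction is prescribed by an external chemical signal, which the cell must amplify and turn into a sharply localized response \cite{RaEd17}. Natural signals are rarely at rest. The amoeba Dictyostelium, for instance, is guided by travelling waves of chemoattractant \cite{Skog14}, and its response to an alternating gradient depends on the switching frequency \cite{Meie11}.

Most mathematical descriptions of polarization are reaction--diffusion systems, for example of activator--inhibitor \cite{GiMe72}, LEGI \cite{LeIg02} or wave-pinning type \cite{MoJE08}. Bulk--surface systems \cite{RaRo14} take into account that proteins move between the membrane and the cytosol. For fast reactions they can sometimes be reduced to free boundary problems, in which the polarized region is one of the unknowns.

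\bigskip
We consider the reduced model for signal amplification derived in \cite{NiRV20,LNRV21}. Let the cell be a smooth bounded domain $\Omega\subset\R^3$ with membrane $\Gamma=\partial\Omega$. The densities $\hat u$ of the active protein on $\Gamma$ and $\hat w$ of the inactive protein in $\Omega$ solve
\begin{align}
\partial_t\hat u-\Delta\hat u&=-(1-\hat g)\hat\xi+\hat g\hat w&&\text{on }\Gamma\times(0,\infty),\label{eq:m1}\\
\hat u\ge0,\quad 0\le\hat\xi&\le1,\quad(\eps+\hat u)\hat\xi=\hat u&&\text{on }\Gamma\times(0,\infty),\label{eq:m2}\\
\Delta\hat w&=0&&\text{in }\Omega\times(0,\infty),\label{eq:m3}\\
-D\,\partial_n\hat w&=-(1-\hat g)\hat\xi+\hat g\hat w&&\text{on }\Gamma\times(0,\infty).\label{eq:m4}
\end{align}
Here $\hat g$, with values in $(0,1)$, is the signal and $D\in(0,\infty]$ is the cytosolic diffusivity. For $D=\infty$ the last two equations mean that $\hat w$ is constant in space and that the right-hand side of \eqref{eq:m1} has integral zero. The free boundary problem is the case $\eps=0$. We also allow $\eps>0$, which restores the Michaelis--Menten law from which the obstacle originates. The mass $m=\int_\Gamma\hat u\,d\sigma$ is conserved.

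For $\eps=0$, steady states and the onset of polarization were analyzed in \cite{NiRV20}. Well-posedness, an $L^1$-contraction property and the stability of steady states for constant signals are proved in \cite{LNRV21}, and the continuity of the free boundary is studied in \cite{LNRV23,LNRV24}. As $m\to0$, steady states concentrate at the maxima of the signal, with a shape that is described in \cite{FNV26}.

The starting point of the present paper is the work of Niethammer, R\"oger and Vel\'azquez \cite{NRV26}. They show that for a fixed time-dependent signal $\hat u/m$ concentrates on the instantaneous maxima as $m\to0$. The concentration takes place on a time scale of order $m$, and on this scale they analyze it for signals that do not depend on time. In both results the signal is slow compared with the protein.

\medskip
Our aim is to find out how fast a signal the protein can follow, and where it goes when it cannot. We take
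\[
\hat g(x,t)=g(x,t/\delta),\qquad\eps=K\delta,
\]
where $g$ is stationary and ergodic in time and $K\ge0$ is fixed. In Section \ref{S.critical} we construct from $g$, by a monotone iteration, a stationary cytosolic concentration $W_c$, a density $U_c$ and its mass $\rho_c\in[0,\infty]$. They determine the compact set
\[
S=\operatorname*{arg\,max}_{x\in\Gamma}\ \E\big[(1+W_c(x))\,g(x)\big].
\]
In Section \ref{S.zero} we prove that for $m\to0$ and $m/\delta\to\rho$ there are four regimes.
\begin{itemize}
\item \emph{Tracking}, $\rho=0$. For $K=0$ the protein follows the maxima of the signal. Unless some point is a maximum at all times, it does so only in this regime (Theorem \ref{T.tracking}).
\item \emph{Cloud}, $0<\rho<\rho_c$. The density $\hat u/\delta$ approaches a bounded function $U_\rho(x,t/\delta)$ that depends only on $\rho$ and on the past of the signal. There is no localization.
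\item \emph{Condensation}, $\rho_c\le\rho<\infty$. The cloud is equal to $U_c$, whatever the value of $\rho$. The remaining fraction $1-\rho_c/\rho$ of the mass concentrates on $S$.
\item \emph{Locking}, $\rho=\infty$. All of the mass concentrates on $S$.
\end{itemize}
The last three statements form our main result, Theorem \ref{T.main}. They hold for arbitrary initial data and uniformly for all times $t\gg\sqrt m$. For $K=0$ and every periodic signal without a permanent maximum we have $0<\rho_c<\infty$, so that all four regimes occur. In Section \ref{S.hom} we treat the remaining limit, $\delta\to0$ at fixed mass, and obtain an effective free boundary problem (Theorem \ref{T.hom}). Section \ref{S.examples} contains explicit examples. We do not decide whether $\rho_c$ is finite for a general random signal, nor how the condensate is distributed when $S$ has several points.

The main difficulty is the uniformity in time. On the time scale of the signal the membrane diffusion disappears, and without it a point mass would rest at any position. The limit equation alone therefore cannot locate the condensate. We first show that $W_c$ is asymptotically an upper bound for the cytosolic concentration of every solution. We then show that wherever this bound produces a net loss of protein, peaks dissolve and the solution forgets its past.

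A family of stationary states that ends at a critical density, with the excess mass going to a bottleneck, is familiar from zero-range processes with site disorder \cite{AFGL00,FeSi06} and from Kingman's selection--mutation model \cite{King78}, also in a random environment \cite{Yuan20}. There the bottleneck can be read off from the data, whereas here it has to be found together with $W_c$. From queueing theory we borrow the backward construction of Loynes \cite{Loyn62} and the recursion of Lindley \cite{Lind52}. Lemma \ref{L.diss} refines the contraction argument of \cite{LNRV21}, and the sufficiency part of Theorem \ref{T.tracking} follows the strategy of \cite{NRV26}.

\section{The rescaled system}\label{S.rescaled}

Let $(\Sigma,\mathcal F,\PP)$ be a probability space with a jointly measurable, measure preserving and ergodic flow $(\theta_t)_{t\in\R}$. A \emph{stationary field} is a measurable function $X$ on $\Gamma\times\Sigma$. We write $X(x,t)$ or $X(t)$ for $X(x,\theta_t\omega)$. We assume that $g$ is a stationary field with
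\[
0<g_0\le g\le g_1<1,
\]
and that $g(\cdot,\omega)$ has a modulus of continuity that does not depend on $\omega$. No mixing and no regularity in time are required. Periodic and quasiperiodic signals are included by giving them a uniformly distributed phase.

Integrals without a domain and the norms $\|\cdot\|_p$ refer to $\Gamma$, and $a_\pm=\max\{\pm a,0\}$. Constants $c,C>0$ depend only on $\Omega$, $D$, $K$ and the bounds on $g$. We set $\gmax=\max_\Gamma g$ and $\alpha_*=1/\gmax-1$.

\begin{remark}\label{R.L}\upshape
At a fixed time let $Lf$ be the trace of the harmonic function $w$ with $D\partial_nw+gw=f$ on $\Gamma$. For $D=\infty$ let $Lf=\int f/\int g$. The operator $L$ is self-adjoint and preserves positivity, and
\begin{equation}\label{eq:L1}
Lg=1,\qquad\int gLf=\int f,\qquad\|Lf\|_{C^{0,1/2}(\Gamma)}\le C\|f\|_4,
\end{equation}
see \cite[Remark 2.1]{NRV26}. If $f=gLf$, then $w$ has zero Neumann data and $Lf$ is constant. We also need the lower bound
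\begin{equation}\label{eq:L2}
gLf\ge c\int f\quad\text{on }\Gamma\qquad\text{for }f\ge0.
\end{equation}
To prove it for $D<\infty$, fix a ball $B\Subset\Omega$. The Poisson kernel is bounded below on $B\times\Gamma$, so $w\ge c\int gw=c\int f$ in $B$. Let $\psi$ be harmonic in $\Omega\setminus\bar B$ with $\psi=1$ on $\partial B$ and $D\partial_n\psi+\psi=0$ on $\Gamma$. By Hopf's lemma $\psi>0$ on $\Gamma$. Since $D\partial_nw+w\ge0$, comparison gives $w\ge c\psi\int f$.

Together, \eqref{eq:L1} and \eqref{eq:L2} yield
\begin{equation}\label{eq:L3}
gLf\le-c\|f_-\|_1+C\|f_+\|_1^{1/4}\qquad\text{if }|f|\le1.
\end{equation}
\end{remark}

The functions $u(x,t)=\delta^{-1}\hat u(x,\delta t)$, $\xi(x,t)=\hat\xi(x,\delta t)$ and $w(x,t)=\hat w(x,\delta t)$ solve
\begin{align}
\partial_tu-\delta\Delta u&=-(1-g)\xi+gw,\label{eq:r1}\\
u\ge0,\quad0\le\xi&\le1,\quad(K+u)\xi=u,\label{eq:r2}\\
w&=L\big((1-g)\xi\big),\label{eq:r3}
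\end{align}
and $u$ has mass $\rho=m/\delta$. We consider this system for $\delta\in[0,1]$. For $\delta=K=0$ it is the system of \cite[Section 3]{NRV26}, now with a time-dependent signal. Solutions are continuous in time with values in $L^1(\Gamma)$ and satisfy \eqref{eq:r1} in the sense of Duhamel's formula. For $\delta>0$ they are locally in $W^{2,1}_p$ for $t>0$ and all $p<\infty$.

Let $\bar w=1/g_0-1$. By \eqref{eq:L1} the function $w(\cdot,t)$ belongs to the convex lattice
\[
\calW=\big\{w:\ 0\le w\le\bar w,\ [w]_{C^{0,1/2}(\Gamma)}\le C_0\big\}
\]
for a suitable $C_0$. By the \emph{local problem} we mean \eqref{eq:r1}--\eqref{eq:r2} with a given function $w$ with values in $\calW$. With
\[
b=b[w]=g(1+w)-1,\qquad\zeta=(1-g)(1-\xi),
\]
equation \eqref{eq:r1} reads $\partial_tu-\delta\Delta u=b+\zeta$. The \emph{drift} $b$ satisfies $-1<b\le\bar w$ and is equicontinuous in $x$. Since $\partial_tu-\delta\Delta u=0$ a.e.\ on $\{u=0\}$, we have $\zeta=\calZ(u,b)$, where
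\[
\calZ(y,b)=\frac{(1-g)K}{K+y}\quad\text{if }K>0,\qquad\calZ(y,b)=b_-\chi_{\{y=0\}}\quad\text{if }K=0.
\]
The function $\calZ$ is nonincreasing in both arguments, and $y\calZ(y,b)\le K$.

\begin{lemma}[Dissipation]\label{L.diss}
Let $(u_i,\xi_i,w_i)$, $i=1,2$, solve the local problem with the same $\delta$. Put $z=u_1-u_2$, $f=(1-g)(\xi_1-\xi_2)$ and $E=\{z>0\}\cup\{f>0\}$. Then
\begin{equation}\label{eq:kato}
(\partial_t-\delta\Delta)z_+\le-f_++\chi_E\,g(w_1-w_2).
\end{equation}
If both also satisfy \eqref{eq:r3}, then
\begin{equation}\label{eq:diss}
\frac{d}{dt}\int z_+\le-c\,|\{z<0\}|\int f_+.
\end{equation}
In particular, the evolution preserves order and does not increase $L^1$-distances.
\end{lemma}

\begin{proof}
By \eqref{eq:r2} both $z$ and $f$ are nonnegative on $E$. Moreover $(\partial_t-\delta\Delta)z=0$ a.e.\ on $\{z=0\}$. We may therefore replace $\{z>0\}$ by $E$ in Kato's inequality, which gives \eqref{eq:kato}. Under \eqref{eq:r3} we have $w_1-w_2\le Lf_+$. By \eqref{eq:L1} the integral of the right-hand side of \eqref{eq:kato} is then at most $-\int_{\Gamma\setminus E}gLf_+$, and we conclude by \eqref{eq:L2}.
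\end{proof}

For $\delta=0$ the local problem is an ordinary differential equation at each point $x$. We denote by $Y[w](t;s,h)$ its solution with value $h\ge0$ at time $s$, and we put
\[
Y_T[w](t)=Y[w](t;t-T,0)\le\bar wT.
\]
For $K=0$ it is given by the reflection formula $Y=\max\{h+\int_s^tb,\ \sup_{s\le r\le t}\int_r^tb\}$.

\begin{lemma}\label{L.ode}
The following holds at every $x\in\Gamma$.
\begin{enumerate}
\item $\displaystyle Y[w](t;s,h)-Y[w'](t;s,h')\le(h-h')_++\sup_{s\le r\le t}\int_r^tg(w-w')$.
\item For every $R>0$,
\[
h+\int_s^tb\le Y[w](t;s,h)\le\max\Big\{h+\int_s^t\big(b+\tfrac KR\big),\ R+\sup_{s\le r\le t}\int_r^t\big(b+\tfrac KR\big)\Big\}.
\]
\item If $\gamma>0$, $\int_{t-T}^tb\le-\gamma T$ and $h\le\gamma T/2$, then
\[
Y[w](t;t-T,h)-Y_T[w](t)\le\gamma Te^{-\gamma^2T/(4K)},
\]
where the right-hand side is zero for $K=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
While the difference in (1) is positive, its derivative is at most $g(w-w')$. While $Y>R$ we have $0\le\zeta\le K/R$. This gives (1) and (2).

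In (3) let $y$ and $y_0\le y$ be the two solutions and let $\zeta$ belong to $y$. Then $\int_{t-T}^t\zeta\ge\gamma T/2$. For $K=0$ it follows that $y$ vanishes at some time, after which $y=y_0$. For $K>0$,
\[
\partial_t(y-y_0)=-\frac{(1-g)K(y-y_0)}{(K+y)(K+y_0)}\le-\frac{\zeta^2}{K}(y-y_0),
\]
and $\int_{t-T}^t\zeta^2\ge\gamma^2T/4$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Small diffusion]\label{L.small}
Let $u$ solve the local problem on $(0,T)$. Let $h\in C^0(\Gamma)$, $\phi\in C^2(\Gamma)$ and $H\in\R$ be nonnegative, and put $Y=Y[w](\cdot\,;0,h)$. Then
\begin{align*}
u(0)\le h+H\phi&\quad\Longrightarrow\quad u\le Y+H\phi+\delta HT\|\Delta\phi\|_\infty+e(\delta),\\
u(0)\ge h&\quad\Longrightarrow\quad u\ge Y-e(\delta).
\end{align*}
Here $e(\delta)\to0$ as $\delta\to0$. The function $e$ depends on $T$ and on the modulus of continuity of $h$, but not on $w$, $\omega$ or the size of $h$.
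\end{lemma}

\begin{proof}
For $\delta=0$ this is Lemma \ref{L.ode}(1), so let $\delta>0$. Fix $x_0\in\Gamma$ and $\eta>0$. By equicontinuity there is $\Lambda=\Lambda(\eta)$ such that $q(x)=\eta+\Lambda|x-x_0|^2$ bounds both $|h(x)-h(x_0)|$ and
\[
|g(x,t)-g(x_0,t)|+|(gw)(x,t)-(gw)(x_0,t)|.
\]
The function $p=(1+t)q+C\Lambda\delta(1+T)t$ satisfies $(\partial_t-\delta\Delta)p\ge q$. Consider
\[
\bar u=Y(x_0,t)+p+H\phi+\delta Ht\|\Delta\phi\|_\infty.
\]
Where $u>\bar u$ we have $u(x,t)>Y(x_0,t)$, so $\xi(x,t)$ is at least the value of $\xi$ that belongs to $Y(x_0,t)$. Hence $(\partial_t-\delta\Delta)(u-\bar u)\le0$ on this set, and $u\le\bar u$ by the maximum principle. In the same way $u\ge Y(x_0,t)-p$ in the second case. We evaluate at $x_0$ and optimize in $\eta$.
\end{proof}

\begin{lemma}\label{L.wp}
For $\delta\in[0,1]$ and nonnegative $u_0\in L^1(\Gamma)$ with mass $\rho>0$, the system \eqref{eq:r1}--\eqref{eq:r3} has a unique global solution. It conserves mass, and as $\delta\to0$ it converges in $C^0([0,T];L^1(\Gamma))$ to the solution for $\delta=0$. Moreover $\|u(t)\|_\infty\le\|u_0\|_\infty+\bar wt$, and
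\begin{equation}\label{eq:smooth}
\|u(t)\|_\infty\le C\sqrt{\rho/\delta}\qquad\text{for }t\ge\sqrt{\rho/\delta},\text{ if }0<\delta\rho\le1.
\end{equation}
\end{lemma}

\begin{proof}
For $K>0$ the right-hand side of \eqref{eq:r1}, with $\xi=u_+/(K+u_+)$, is Lipschitz continuous in $L^1(\Gamma)$. This gives a global solution, which is nonnegative since $w\ge0$. For $K=0$ and $\delta>0$ we let $K\to0$. Along a subsequence $u-e^{\delta t\Delta}u_0$ converges uniformly by the $W^{2,1}_p$-estimate, $\xi$ and $w$ converge weakly*, and $u(1-\xi)\le K$ yields \eqref{eq:r2}. The same construction solves the local problem.

Now let $u_0$ be continuous and $\delta\to0$. Along a subsequence $\xi^\delta$ and $w^\delta$ converge weakly* to limits $\xi,w$ that satisfy \eqref{eq:r3}. By equicontinuity $\int_0^tgw^\delta\to\int_0^tgw$ uniformly. Lemmas \ref{L.ode}(1) and \ref{L.small} give $u^\delta\to Y[w](\cdot\,;0,u_0)$ uniformly, so the limit is a solution for $\delta=0$. Lemma \ref{L.diss} extends existence and convergence to general data and shows that $u$ is unique. If two solutions have the same $u$, then $f=(1-g)(\xi_1-\xi_2)$ satisfies $f=gLf$ and vanishes on $\{u>0\}$. Hence $f=0$ by Remark \ref{R.L}. By uniqueness all these approximations converge as whole families, so the solution is measurable in $\omega$.

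Mass conservation follows from \eqref{eq:L1}. The bounds follow from $u(t)\le e^{\delta s\Delta}u(t-s)+\bar ws$ and from $\|e^{\tau\Delta}\|_{L^1\to L^\infty}\le C/\tau$ for $\tau\le1$.
\end{proof}

\section{The critical state}\label{S.critical}

Let $W$ be a stationary field with values in $\calW$. The stationary fields $Y_T[W]$ increase with $T$, and we define
\[
U[W]=\lim_{T\to\infty}Y_T[W]\in[0,\infty],\qquad Z[W]=\calZ(U[W],b[W]),\qquad\Xi[W]=1-\frac{Z[W]}{1-g},
\]
with $\calZ(\infty,\cdot)=0$. At points $x$ where $U[W]$ is finite, $(U[W],\Xi[W])$ solves the local problem with $\delta=0$ for all times. The cytosolic concentration that this solution produces and the mean drift are
\[
\Psi(W)=L\big((1-g)\Xi[W]\big),\qquad\beta[W](x)=\E\,b[W](x).
\]
By Birkhoff's theorem and equicontinuity, the time averages of $b[W]$ converge almost surely to $\beta[W]$, uniformly on $\Gamma$.

\begin{lemma}\label{L.mean}
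The maps $U$, $\Xi$ and $\Psi$ are nondecreasing in $W$. At every $x\in\Gamma$, with $\beta=\beta[W]$,
\begin{gather}
\E Z[W]=\beta_-,\qquad\E(1-g)\Xi[W]=\E gW-\beta_+,\label{eq:mean}\\
\E(1-g)\big(\Xi[W]-\Xi[W']\big)_+\le\E g(W-W')_+.\label{eq:CT}
\end{gather}
\end{lemma}

\begin{proof}
The monotonicity follows from Lemma \ref{L.ode}(1) and that of $\calZ$. By stationarity,
\[
\E Y_T[W]=\int_0^T\big(\beta+\E\calZ(Y_s[W],b[W])\big)\,ds,
\]
and $\calZ(Y_s[W],b[W])\searrow Z[W]$ as $s\to\infty$. On the other hand $T^{-1}\E Y_T[W]\to\beta_+$, by Birkhoff's theorem and Lemma \ref{L.ode}(2) with $R$ arbitrarily large. This proves the first identity in \eqref{eq:mean}, and the second is equivalent to it. For \eqref{eq:CT} we use the argument of Crandall and Tartar \cite{CrTa80}: with $W''=\max\{W,W'\}$ the left-hand side is at most $\E(1-g)(\Xi[W'']-\Xi[W'])$, which by \eqref{eq:mean} is at most $\E g(W''-W')$.
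\end{proof}

\begin{theorem}[Critical state]\label{T.critical}
The iterates $\Psi^n(\bar w)$ decrease to the largest fixed point $W_c$ of $\Psi$. Let $U_c,\Xi_c,b_c,\beta_c$ be the associated quantities.
\begin{enumerate}
\item We have $\max_\Gamma\beta_c=0$, and $W_c$ is the only fixed point with this property. In particular $S:=\{\beta_c=0\}$ is compact and nonempty.
\item Almost surely $U_c$ is locally bounded on $\Gamma\setminus S$. The mass $\rho_c:=\int U_c\in[0,\infty]$ is deterministic. If it is finite, then $(U_c,\Xi_c,W_c)$ solves \eqref{eq:r1}--\eqref{eq:r3} with $\delta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step1 By \eqref{eq:L1} and \eqref{eq:CT}, $\Psi$ is nonexpansive in the norm $\E\int g|W|$. For $\lambda\in[0,1)$ the iterates of $\bar w$ under the monotone map $(1-\lambda)\Psi+\lambda\bar w$ therefore decrease to its largest fixed point,
\begin{equation}\label{eq:Wl}
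W^\lambda=(1-\lambda)\Psi(W^\lambda)+\lambda\bar w.
\end{equation}
Thus $W_c=W^0$. As $\lambda\searrow0$ the fields $W^\lambda$ decrease to a fixed point of $\Psi$ above $W_c$, hence to $W_c$.

\step2 By \eqref{eq:L1} and \eqref{eq:mean},
\begin{equation}\label{eq:flux}
\E\int g\Psi(W)=\E\int gW-\int\beta[W]_+.
\end{equation}
So every fixed point of $\Psi$ has $\beta\le0$. If $\lambda>0$ and $\beta[W^\lambda]<0$ on $\Gamma$, then \eqref{eq:Wl} and \eqref{eq:flux} give $W^\lambda=\bar w$, which contradicts $b[\bar w]\ge0$. Hence $\max\beta[W^\lambda]\ge0$, and by equicontinuity $\max\beta_c=0$.

For any fixed point $W$ the function $f=(1-g)(\Xi_c-\Xi[W])$ is nonnegative, and $\beta_c-\beta[W]=\E gLf\ge c\,\E\int f$. If $\beta[W]$ has a zero, then $f=0$ and $W=W_c$.

\step3 The local boundedness follows from Lemma \ref{L.ode}(2) with $R$ large and the uniform convergence of the time averages of $b_c$. If $\int U_c(t)$ is finite at one time, then $U_c$ solves the system and its mass is constant. So $\int U_c$ is invariant under the flow, and by ergodicity it is deterministic.
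\end{proof}

\begin{proposition}\label{P.rhoc}
Let $K=0$ and let $S_*=\{x:\ g(x)=\gmax\text{ a.s.}\}$ be the set of permanent maxima.
\begin{enumerate}
\item We have $\rho_c=0$ if and only if $S_*\ne\emptyset$. In this case $W_c=\alpha_*$ and $S=S_*$.
\item If $g$ has period $T_0$, then $\rho_c\le T_0|\Gamma|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $b[\alpha_*]=g/\gmax-1\le0$, we have $U[\alpha_*]=0$ and $(1-g)\Xi[\alpha_*]=g\alpha_*$. So $\alpha_*$ is a fixed point, and its mean drift vanishes exactly on $S_*$. If $S_*\neq\emptyset$, Theorem \ref{T.critical}(1) gives $W_c=\alpha_*$. Conversely, if $\rho_c=0$, then $b_c\le0$ and $(1-g)\Xi_c=gW_c$. By Remark \ref{R.L}, $W_c$ is constant in space. Hence $W_c\le\alpha_*$, and $\emptyset\ne S\subset S_*$.

In (2) the drift $b_c$ is periodic with nonpositive mean. The reflection formula gives $U_c\le\int_0^{T_0}(b_c)_+\le\int_0^{T_0}(b_c)_-\le T_0$.
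\end{proof}

\section{Condensation in the zero mass limit}\label{S.zero}

We first prove estimates on average over time. Consider solutions $u_k$ of \eqref{eq:r1}--\eqref{eq:r3} on $(0,T_k)$ with $\delta=\delta_k\in[0,1]$, with possibly random initial data, and with deterministic masses $\rho_k>0$. We call the sequence \emph{admissible} if there are numbers $h_k\ge1$ with
\[
u_k(0)\le h_k,\qquad\delta_kh_k\to0,\qquad h_k/T_k\to0.
\]
Then $\delta_k\rho_k\to0$ and $\rho_k/T_k\to0$. By Lemma \ref{L.wp} there are also numbers $H_k$ with
\begin{equation}\label{eq:Hk}
u_k\le H_k\ \text{ on }\Gamma\times(0,T_k),\qquad\delta_kH_k\to0.
\end{equation}
We write $\PP_k$ for the product of $\PP$ with the uniform distribution of $t\in(0,T_k)$, and $\E_k$ for its expectation. Time intervals of bounded length are negligible for $\PP_k$, so shifts by a fixed time do not affect the limits below.

\subsection{An upper bound for all masses}

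\begin{lemma}[Comparison of fluxes]\label{L.flux}
Let $W$ be a stationary field with values in $\calW$ and let $Z_n=\calZ\big((Y_n[W]-\frac1n)_+,b[W]\big)$, so that $Z_n\searrow Z[W]$. Let $u_k$ be any solutions with $\delta_k\to0$ on intervals $J_k$ with $|J_k|\to\infty$. Then, for fixed $n$ and nonnegative $\varphi\in C^2(\Gamma)$,
\[
\fint_{J_k}\int\varphi\,(\zeta_k-Z_n)_+\le\fint_{J_k}\int\varphi\,g(W-w_k)_++o(1),
\]
where the error does not depend on $\omega$.
\end{lemma}

\begin{proof}
Cut $J_k$ into intervals $I$ of length $T>n$ and a shorter remainder. On $I$ let $y$ solve the local problem with $\delta=\delta_k$, $w=W$ and initial value zero. Since $(y-u_k)_+\le\bar wT$ vanishes initially, \eqref{eq:kato} gives
\[
\int_I\int\varphi\big(\zeta_k-\calZ(y,b[W])\big)_+\le\int_I\int\varphi\,g(W-w_k)_++\delta_k\bar wT^2\|\Delta\varphi\|_1.
\]
For large $k$, Lemma \ref{L.small} shows that $y\ge Y_n[W]-\frac1n$ after the first $n$ units of time in $I$. There $\calZ(y,b[W])\le Z_n$. We sum over the intervals, let $k\to\infty$ and then $T\to\infty$.
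\end{proof}

\begin{proposition}[Maximality of the critical state]\label{P.upper}
Every admissible sequence satisfies
\[
\E_k\int(\xi_k-\Xi_c)_+\to0\qquad\text{and}\qquad\E_k\|(w_k-W_c)_+\|_\infty\to0.
\]
\end{proposition}

\begin{proof}
Fix $\lambda\in(0,1)$. Let $W=W^\lambda$, $\beta=\beta[W]$ and $f_k=(1-g)(\xi_k-\Xi[W])=Z[W]-\zeta_k$. Along a subsequence the functions $\E_k(f_k)_\pm$ and $\E_kg(w_k-W)_\pm$ converge weakly* in $L^\infty(\Gamma)$ to limits $P_\pm$ and $Q_\pm$. Lemma \ref{L.flux} gives $P_-\le Q_-+\E(Z_n-Z[W])$ for all $n$, hence
\[
P_-\le Q_-.
\]
Testing \eqref{eq:r1} with $\varphi\in C^2(\Gamma)$ we find
\[
\E_k\int\varphi\big(gw_k-(1-g)\xi_k\big)=O(\rho_k/T_k+\delta_k\rho_k)\to0.
\]
Together with \eqref{eq:mean} this yields $P_+-P_-=Q_+-Q_-+\beta_+$. So $P_+\le Q_+$ on $\{\beta\le0\}$. On $\{\beta>0\}$ we have $P_+\le\E Z[W]=0$. Thus $P_+\le Q_+$ everywhere.

By \eqref{eq:Wl} and $w_k\le\bar w$ we have $w_k-W\le(1-\lambda)Lf_k$, and therefore $\int Q_+\le(1-\lambda)\int P_+$. It follows that $P_+=0$, for every subsequence. By \eqref{eq:CT}, $\Xi[W^\lambda]\to\Xi_c$ in $L^1(\Gamma\times\Sigma)$ as $\lambda\to0$. This proves the first claim, and the second follows from \eqref{eq:L3}.
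\end{proof}

The next lemma turns a negative drift into pointwise information on $u_k$. For an open set $O\subset\Gamma$ we consider the condition that, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:N}
\lim_{T\to\infty}\limsup_{k\to\infty}\PP_k\Big(\sup_O\int_{t-T}^tb_k\,ds>-\gamma T\Big)=0.
\end{equation}

\begin{lemma}[Loss of memory]\label{L.memory}
Let an admissible sequence satisfy \eqref{eq:N} and let $F\subset O$ be compact. Then for all $\eta>0$
\begin{equation}\label{eq:memory}
\lim_{T\to\infty}\limsup_{k\to\infty}\PP_k\big(\|u_k(t)-Y_T[w_k](t)\|_{L^\infty(F)}>\eta\big)=0.
\end{equation}
Moreover, $\|u_k\|_{L^\infty(F)}$ is tight under $\PP_k$, and $\|(u_k-U_c)_+\|_{L^\infty(F)}\to0$ in $\PP_k$-probability.
\end{lemma}

\begin{proof}
The lower bound $u_k(t)\ge Y_T[w_k](t)-o(1)$ is contained in Lemma \ref{L.small}. For the upper bound choose a smooth $\phi\ge0$ with $\phi=0$ on $F$ and $\phi=1$ outside $O$. With $H_k$ from \eqref{eq:Hk} put
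\[
M(t)=\|(u_k(t)-H_k\phi)_+\|_\infty.
\]
For fixed $s$, Lemma \ref{L.small} gives, with a deterministic error,
\begin{equation}\label{eq:M}
u_k(t)-H_k\phi\le Y[w_k]\big(t;t-s,M(t-s)\big)+o(1).
\end{equation}
The left-hand side is nonpositive outside $O$.

\step1 We show that $M$ is bounded most of the time. Let $R=1+4K/\gamma$ and $T\ge2R$. Call $t$ \emph{good} if $\sup_O\int_{t-T}^tb_k\le-\gamma T$, and \emph{bad} otherwise. Since $b_k>-1$, Lemma \ref{L.ode}(2) implies
\[
Y[w_k](t;t-T,h)\le\max\{h,R+T\}+\int_{t-T}^tb_k+\frac{\gamma T}4.
\]
Put $N=(M-R-T)_+$. For large $k$ we obtain from \eqref{eq:M} that $N(t)\le(N(t-T)-\gamma T/2)_+$ at good times, and that $N(t)\le N(t-T)+CT$ at all times. Hence
\[
N(t)-N(t-T)\le-\frac{\gamma T}2\chi_{\{N(t-T)\ge\gamma T/2\}}+CT\chi_{\{t\text{ bad}\}}.
\]
We integrate over $t\in(T,T_k)$. The integral of the left-hand side is at least $-\int_0^TN\ge-T(h_k+\bar wT)=o(T_k)$. Since $N<\gamma T/2$ implies $M\le2T$, it follows that
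\[
\PP_k(M>2T)\le\frac C\gamma\,\PP_k(t\text{ bad})+o(1).
\]

\step2 Let $T'=4T/\gamma$. By Step 1 and \eqref{eq:N}, the inequalities
\[
M(t-T')\le\frac{\gamma T'}2,\qquad\sup_O\int_{t-T'}^tb_k\le-\gamma T'
\]
hold with a $\PP_k$-probability that tends to one as first $k\to\infty$ and then $T\to\infty$. On this event \eqref{eq:M} with $s=T'$ and Lemma \ref{L.ode}(3) give
\[
u_k(t)\le Y_{T'}[w_k](t)+\gamma T'e^{-\gamma^2T'/(4K)}+o(1)\quad\text{on }F.
\]
This proves \eqref{eq:memory}. The remaining claims follow from $Y_T[w_k]\le\bar wT$, from
\[
Y_T[w_k](t)\le U_c(t)+\int_{t-T}^t\|(w_k-W_c)_+\|_\infty\,ds,
\]
and from Proposition \ref{P.upper}.
\end{proof}

\begin{corollary}\label{C.upper}
For every admissible sequence and every compact $F\subset\Gamma\setminus S$ we have $\|(u_k-U_c)_+\|_{L^\infty(F)}\to0$ in $\PP_k$-probability.
\end{corollary}

\begin{proof}
Choose $\gamma$ and an open set $O\supset F$ with $\beta_c\le-2\gamma$ on $O$. Since $b_k\le b_c+\|(w_k-W_c)_+\|_\infty$, condition \eqref{eq:N} follows from Proposition \ref{P.upper} and the ergodic theorem.
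\end{proof}

\subsection{Subcritical masses}

If the mass is too small to fill the critical state, the drift is negative on the whole membrane, including $S$.

\begin{proposition}[Synchronization]\label{P.sync}
Let $0<\rho<\rho_c$.
\begin{enumerate}
\item Every admissible sequence with mass $\rho$ satisfies \eqref{eq:N} with $O=\Gamma$.
\item Two admissible sequences $u_k,u_k'$ with mass $\rho$ and the same $\delta_k,T_k$ satisfy
\[
\E\|u_k(T_k)-u_k'(T_k)\|_1\to0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 Let $f_k=(1-g)(\xi_k-\Xi_c)$ and $\rho<\rho'<\rho_c$. By monotone convergence there is $T_1$ such that the bounded random variable $X=(\int Y_{T_1}[W_c]-\rho')_+$ has positive mean. Lemmas \ref{L.ode}(1) and \ref{L.small} give
\[
\int Y_{T_1}[W_c](t)\le\int u_k(t)+o(1)+\int_{t-T_1}^t\int g(W_c-w_k)_+.
\]
Since $\int g(W_c-w_k)_+\le\|(f_k)_-\|_1$, we have $\int_{t-T_1}^t\|(f_k)_-\|_1\ge X(t)$ for large $k$ and all $t\ge T_1$. Now $b_k=b_c+gLf_k$, so \eqref{eq:L3} yields on all of $\Gamma$
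\[
\fint_{t-T}^tb_k\le\fint_{t-T}^tb_c-\frac c{T_1T}\int_{t-T+T_1}^tX+C\fint_{t-T}^t\|(f_k)_+\|_1^{1/4}.
\]
The last term tends to zero in $\PP_k$-probability by Proposition \ref{P.upper}. As $T\to\infty$, the sum of the first two terms converges in probability, uniformly on $\Gamma$, to $\beta_c-c\,\E X/T_1\le-c\,\E X/T_1$. This proves (1).

\step2 Now let $f_k=(1-g)(\xi_k-\xi_k')$. The function $p=\int(u_k-u_k')_+=\int(u_k'-u_k)_+$ is nonincreasing in time, and $|\{u_k<u_k'\}|\ge p/\|u_k'\|_\infty$. By \eqref{eq:diss},
\[
\E_k\frac{p\,\|(f_k)_+\|_1}{\|u_k'\|_\infty}\le\frac{\rho}{cT_k}\to0.
\]
The numerator is bounded, and the denominator is tight by (1) and Lemma \ref{L.memory}. Hence $\E_k\big(p\|(f_k)_+\|_1\big)\to0$.

Next we apply \eqref{eq:memory} with $F=\Gamma$ to both sequences. Together with Lemma \ref{L.ode}(1) it gives
\[
p(t)\le\int_{t-T}^t\|(f_k)_+\|_1\,ds+r_{k,T}(t),
\]
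where $0\le r_{k,T}\le\rho$ and $\lim_T\limsup_k\E_kr_{k,T}=0$. We multiply by $p(t)$ and use $p(t)\le p(s)$ under the integral. This shows that $\E p(T_k)^2\le\E_kp^2\to0$.
\end{proof}

We call a stationary field $U$ a \emph{stationary solution} if, for each $t>0$, almost surely $U(t)$ is the value at time $t$ of the solution with $\delta=0$ and initial value $U(0)$.

\begin{theorem}[Subcritical clouds]\label{T.cloud}
For every $\rho\in(0,\rho_c)$ there is exactly one stationary solution $U_\rho$ with mass $\rho$. It is almost surely bounded on $\Gamma$, it is nondecreasing in $\rho$, and $U_\rho\le U_c$. Every solution with $\delta=0$ and mass $\rho$ satisfies $\E\|u(t)-U_\rho(t)\|_1\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
\step1 For all $R,\eta>0$ there are $\tau,\delta_0>0$ such that any two solutions with mass $\rho$ and the same $\delta\le\delta_0$ satisfy, for $t\ge s+\tau$,
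\begin{equation}\label{eq:sync}
\E\|u(t)-u'(t)\|_1\le\eta+2\rho\,\PP\big(\max\{\|u(s)\|_\infty,\|u'(s)\|_\infty\}>R\big).
\end{equation}
Indeed, by stationarity we may take $s=0$. For data bounded by $R$ the claim follows from Proposition \ref{P.sync}(2) by contradiction. In general we replace both data by the constant $\rho/|\Gamma|$ on the exceptional event.

\step2 Let $v$ be the solution with $\delta=0$ and $v(0)=\rho/|\Gamma|$. Then $a_s(\omega)=v(s,\theta_{-s}\omega)$ is the value at time $0$ of the solution that starts from this constant at time $-s$. Fix $\eta>0$. By Proposition \ref{P.sync}(1) and Lemma \ref{L.memory} there is $R\ge\rho/|\Gamma|$ such that
\[
G=\{r>0:\ \PP(\|v(r)\|_\infty>R)\le\eta\}
\]
has lower density at least $3/4$. For $r\in G$ and $s\ge\tau$, \eqref{eq:sync} gives $\E\|a_{s+r}-a_s\|_1\le(1+2\rho)\eta$. For any $s,s'\ge\tau$ the sets $s+G$ and $s'+G$ intersect, so $\E\|a_s-a_{s'}\|_1\le2(1+2\rho)\eta$. Hence $a_s$ converges in $L^1(\Gamma\times\Sigma)$ to a limit $U_\rho$.

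\step3 The evolution over $(0,t)$ maps $a_s(\omega)$ to $a_{s+t}(\theta_t\omega)$, so $U_\rho$ is a stationary solution. Letting $s\to\infty$ in $G$ we find $\PP(\|U_\rho\|_\infty>R)\le\eta$, so $U_\rho$ is almost surely bounded. By \eqref{eq:sync} it attracts all solutions with mass $\rho$ and bounded data, and by Lemma \ref{L.diss} all others. This also gives uniqueness. The monotonicity in $\rho$ is inherited from $v$. Finally, $U_\rho\le U_c$ follows from the last claim of Lemma \ref{L.memory}, applied to $v$ with $F=\Gamma$.
\end{proof}

\subsection{The condensation transition}

We now return to the original variables and prove the main result.

\begin{theorem}[Condensation]\label{T.main}
Let $D\in(0,\infty]$ and $K\ge0$. Let $\hat u_k$ solve \eqref{eq:m1}--\eqref{eq:m4} with $\hat g=g(\cdot,\cdot/\delta_k)$, $\eps=K\delta_k$ and arbitrary initial data of mass $m_k$. Assume that
\[
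m_k\to0,\qquad\frac{m_k}{\delta_k}\to\rho\in(0,\infty],\qquad\frac{t_k}{\sqrt{m_k}}\to\infty,
\]
and put $T_k=t_k/\delta_k$. Let $F\subset\Gamma\setminus S$ be any compact set.
\begin{enumerate}
\item If $\rho<\rho_c$, then $\E\|\delta_k^{-1}\hat u_k(t_k)-U_\rho(T_k)\|_1\to0$.
\item If $\rho_c\le\rho<\infty$, then $\nu_k=\delta_k^{-1}\hat u_k(t_k)-U_c(T_k)$ satisfies, in probability,
\[
\int(\nu_k)_-\to0,\qquad\int(\nu_k)_+\to\rho-\rho_c,\qquad\int_F|\nu_k|\to0.
\]
\item If $\rho=\infty$, then $m_k^{-1}\int_F\hat u_k(t_k)\to0$ in probability.
\end{enumerate}
\end{theorem}

Since the $t_k$ are arbitrary, the convergence is uniform on $[t_0,\infty)$ for every $t_0>0$. If $S$ is a single point, then (2) says that the solution is asymptotically the sum of $U_c$ and a Dirac mass of weight $\rho-\rho_c$.

\begin{proof}
Let $u_k$ be the rescaled solutions, so that $u_k(T_k)=\delta_k^{-1}\hat u_k(t_k)$. Note that $\delta_k\to0$. With $h_k=C\sqrt{m_k}/\delta_k$, estimate \eqref{eq:smooth} gives for large $k$
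\begin{equation}\label{eq:hk}
u_k(t)\le h_k\ \text{ for }t\ge T_k/2,\qquad h_k\to\infty,\quad\delta_kh_k\to0,\quad h_k/T_k\to0.
\end{equation}

\step1 Let $\rho<\rho_c$. By Lemma \ref{L.diss} we may multiply the initial data by $\rho\delta_k/m_k$ and assume that $u_k$ has mass $\rho$. Let $v_k$ be the solution with $\delta=\delta_k$ and $v_k(0)=\rho/|\Gamma|$. We claim that
\begin{equation}\label{eq:vk}
\E_k\|v_k-U_\rho\|_1\to0.
\end{equation}
Given $\eta>0$, choose $R$ with $\PP(\|U_\rho\|_\infty>R)\le\eta$ and $\limsup_k\PP_k(\|v_k\|_\infty>R)\le\eta$. This is possible by Proposition \ref{P.sync}(1) and Lemma \ref{L.memory}. Let $\tau$ be as in \eqref{eq:sync}. For $t>\tau$ let $\tilde U$ be the solution with $\delta=\delta_k$ that starts from $U_\rho(t-\tau)$ at time $t-\tau$. Then $\E\|\tilde U(t)-U_\rho(t)\|_1$ does not depend on $t$, and it tends to zero by Lemma \ref{L.wp}. We apply \eqref{eq:sync} to $v_k$ and $\tilde U$ and average over $t$. This bounds the upper limit in \eqref{eq:vk} by $(1+4\rho)\eta$.

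\step2 By \eqref{eq:vk} there are $s_k\in(T_k/4,T_k/2)$ with $\E\|v_k(s_k)-U_\rho(s_k)\|_1\to0$. Let $v_k'$ be the solution that starts from $\rho/|\Gamma|$ at time $T_k-s_k$. By stationarity $\E\|v_k'(T_k)-U_\rho(T_k)\|_1\to0$. By \eqref{eq:hk}, both $u_k$ and $v_k'$ are admissible on $(T_k-s_k,T_k)$ after a shift in time. Proposition \ref{P.sync}(2) now proves (1).

\step3 For every $\rho\in(0,\infty]$ we have
\begin{equation}\label{eq:fixed}
\|(u_k(T_k)-U_c(T_k))_+\|_{L^\infty(F)}\to0\quad\text{in probability}.
\end{equation}
Indeed, the solutions $\bar v_k$ with $\delta=\delta_k$ and the constant initial values $h_k$ are admissible. By Corollary \ref{C.upper} there are $s_k\in(T_k/4,T_k/2)$ such that $\|(\bar v_k(s_k)-U_c(s_k))_+\|_{L^\infty(F)}\to0$ in probability. By \eqref{eq:hk} and Lemma \ref{L.diss}, $u_k$ lies below the solution that starts from $h_k$ at time $T_k-s_k$. Stationarity gives \eqref{eq:fixed}. Since $U_c$ is almost surely bounded on $F$, this implies (3).

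\step4 Let $\rho_c\le\rho<\infty$. If $\rho_c=0$, then $(\nu_k)_-=0$. Otherwise let $0<\rho'<\rho_c$. For large $k$ the solution $u_k$ lies above the one whose initial value is scaled down to mass $\rho'$. By (1) and $U_{\rho'}\le U_c$,
\[
\limsup_{k\to\infty}\E\int(\nu_k)_-\le\E\int(U_c-U_{\rho'})=\rho_c-\rho'.
\]
Hence $\E\int(\nu_k)_-\to0$. The other two claims in (2) follow from $\int\nu_k=m_k/\delta_k-\rho_c$ and \eqref{eq:fixed}.
\end{proof}

\subsection{The range of tracking}

The next result shows exactly how far the localization at the instantaneous maxima found in \cite[Theorem 2.6]{NRV26} extends.

\begin{theorem}[Tracking]\label{T.tracking}
Let $K=0$, $t_0>0$, $\delta_k\in(0,1]$ and $m_k\to0$, and let $\hat u_k$ be solutions with arbitrary initial data of mass $m_k$. If $m_k/\delta_k\to0$, then
\begin{equation}\label{eq:track}
\frac1{m_k}\,\E\int_0^{t_0}\!\!\int(\gmax-g)(\cdot,t/\delta_k)\,\hat u_k(\cdot,t)\,dt\to0.
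\end{equation}
Conversely, if $g$ has no permanent maximum, then \eqref{eq:track} implies $m_k/\delta_k\to0$.
\end{theorem}

\begin{proof}
With $T_k=t_0/\delta_k$ and $\rho_k=m_k/\delta_k$, \eqref{eq:track} means that $I_k:=\rho_k^{-1}\E_k\int(\gmax-g)u_k\to0$.

\step1 For a solution with positive mass let $f=(1-g)\xi-\alpha_*g$, so that $w-\alpha_*=Lf$. Then
\begin{equation}\label{eq:fstar}
f=1-g/\gmax\ \text{ on }\{u>0\},\qquad f=gLf\ \text{ on }\{u=0\}.
\end{equation}
By \eqref{eq:L1} and \eqref{eq:L2}, a nonnegative function $\tilde f$ with $\tilde f\le\chi_{\{u=0\}}gL\tilde f$ must vanish. This applies to $f_-$, so $f\ge0$ and $b\ge g/\gmax-1+c\|f\|_1$.

\step2 Let $\rho_k\to0$. We test $\partial_tu_k-\delta_k\Delta u_k\ge b_k$ on $(t,t+\tau)$ with a smooth probability density that is supported within distance $\eta$ of a maximum of $g(\cdot,t)$. With the modulus of continuity $\varpi$ of $g$ this gives
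\[
c\fint_t^{t+\tau}\|f_k\|_1\le C_{\eta,\tau}\,\rho_k+C\varpi(\eta)+C\fint_t^{t+\tau}\|g(s)-g(t)\|_\infty\,ds.
\]
The expectation of the last term does not depend on $t$. It tends to zero with $\tau$, by equicontinuity in $x$ and the continuity of translations in $L^1_{\rm loc}(\R)$. Hence $\E_k\|f_k\|_1\to0$, and so $\E_k\|w_k-\alpha_*\|_\infty\to0$.

Next we test \eqref{eq:r1} with $u_k$ on $(s_k,T_k)$, where $s_k=\sqrt{m_k}/\delta_k$. By \eqref{eq:smooth},
\[
\int_{s_k}^{T_k}\int u_kb_k\ge-\frac12\|u_k(s_k)\|_2^2\ge-Cs_k\rho_k.
\]
Since $b_k=g/\gmax-1+g(w_k-\alpha_*)$, we obtain $I_k\le\E_k\|w_k-\alpha_*\|_\infty+Cs_k/T_k\to0$.

\step3 Assume that there is no permanent maximum, so that $d=\E(\gmax-g)$ has a positive minimum on $\Gamma$. Suppose that $\rho_k\to\rho\in(0,\infty]$ along a subsequence.

Let first $\rho=\infty$. For $\varphi\in C^2(\Gamma)$ the time derivative of $\rho_k^{-1}\int\varphi u_k$ is $O(1/\rho_k+\delta_k)$. The functions $\gmax-g$ lie in a compact subset of $C^0(\Gamma)$. On intervals of fixed length $T$ we may therefore freeze the probability density $u_k/\rho_k$, at the cost of an error $o(1)$. Thus $\liminf I_k\ge\E\min_\Gamma\fint_0^T(\gmax-g)$, which tends to $\min d>0$ as $T\to\infty$.

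Now let $\rho<\infty$. By Proposition \ref{P.rhoc} we can choose $0<\rho'<\min\{\rho,\rho_c\}$. Comparison and Theorem \ref{T.main}(1) give $\liminf I_k\ge\rho^{-1}\E\int(\gmax-g)U_{\rho'}$. Suppose that the right-hand side vanishes. By \eqref{eq:fstar} the function $f$ that belongs to $U_{\rho'}$ then vanishes on $\{U_{\rho'}>0\}$, and by Step 1 it vanishes everywhere. So $\partial_tU_{\rho'}=gLf-f=0$, and by ergodicity $U_{\rho'}$ is deterministic. But then $\int d\,U_{\rho'}=0$, which is impossible.
\end{proof}

\section{Fast signals at fixed mass}\label{S.hom}

When $m$ is fixed and $\delta\to0$, the polarized region has positive area and influences the cytosolic concentration. For a measurable set $A\subset\Gamma$ with $|A|>0$ we therefore consider the modified fixed point problem
\begin{equation}\label{eq:cell}
W_A=L\big((1-g)\Xi_A\big),\qquad\Xi_A=\max\{\Xi[W_A],\chi_A\}.
\end{equation}
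A solution exists by monotone iteration from $\bar w$, as in Theorem \ref{T.critical}. By \eqref{eq:L1} and \eqref{eq:L2},
\begin{equation}\label{eq:gap}
\int_{\Gamma\setminus B}g|Lf|\le(1-c|B|)\int|f|.
\end{equation}
For solutions that belong to two sets $A,B$ put $f=(1-g)(\Xi_A-\Xi_B)$. Then $f=0$ on $A\cap B$, and $\E|f|\le\E g|Lf|$ outside $A\cup B$ by \eqref{eq:CT}. So \eqref{eq:gap} gives
\begin{equation}\label{eq:AB}
\E\int|f|\le\frac{|A\triangle B|}{c|B|}.
\end{equation}
Hence \eqref{eq:cell} has exactly one solution, and the effective reaction term
\[
\calR(A)=\E\big(-(1-g)\Xi_A+gW_A\big)\in L^1(\Gamma)
\]
is continuous with respect to $|A\triangle B|$. It has integral zero and equals $\beta[W_A]$ on $A$. For null sets we put $\calR(A)=0$.

\begin{theorem}[Homogenization]\label{T.hom}
Let $\hat u_0\in L^1(\Gamma)$ be nonnegative with mass $m>0$. The problem
\begin{equation}\label{eq:hom}
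\partial_t\bar u-\Delta\bar u=\calR\big(\{\bar u(t)>0\}\big),\qquad\bar u\ge0,\qquad\bar u(0)=\hat u_0
\end{equation}
has a unique solution. Let $\hat u^\delta$ solve \eqref{eq:m1}--\eqref{eq:m4} with $\hat g=g(\cdot,\cdot/\delta)$, $\eps=K\delta$ and initial value $\hat u_0$. Then almost surely $\hat u^\delta-\bar u\to0$ uniformly on $\Gamma\times(0,T)$ for every $T>0$, as $\delta\to0$.
\end{theorem}

\begin{proof}
\step1 Let $\bar u,\bar u'$ be two solutions and $z=\bar u-\bar u'$. At a fixed time let $A=\{\bar u>0\}$, $B=\{\bar u'>0\}$, $N=\Gamma\setminus(A\cup B)$ and $f=(1-g)(\Xi_A-\Xi_B)$. We have $f\ge0$ on $\{z>0\}$ and $f\le0$ on $B$. On $N$, \eqref{eq:CT} gives $\E f_+\le\E gLf_+$. These three sets cover $\Gamma$, so
\[
\frac d{dt}\int z_+\le\E\int_{\{z>0\}}(-f_++gLf_+)\le\E\Big(-\int f_++\int_{\{z>0\}\cup N}gLf_+\Big)\le0.
\]
This proves uniqueness.

\step2 Let $\mathcal B$ be a countable family of sets of positive area that is dense with respect to $|A\triangle B|$. By Birkhoff's theorem, almost surely $X(x,t/\delta)$ converges weakly* to $\E X(x)$ for each of the countably many fields $X$ among $gW_B$, $(1-g)\Xi_B$, $(1-g)\Xi[W_B]$, $Z[W_B]$ and the corresponding $Z_n$, where $B\in\mathcal B$. We fix such an $\omega$ and evaluate all stationary fields at time $t/\delta$.

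The right-hand side of \eqref{eq:m1} is bounded. Along a subsequence it converges weakly* to some $r$, and $\hat u^\delta-\bar u\to0$ uniformly on bounded time intervals, where $\partial_t\bar u-\Delta\bar u=r$. We may also assume that for each $B\in\mathcal B$ the functions
\[
(1-g)\big(\hat\xi^\delta-\Xi[W_B]\big)_\pm,\qquad g(\hat w^\delta-W_B)_\pm,\qquad(1-g)|\hat\xi^\delta-\Xi_B|
\]
have weak* limits $P_\pm$, $Q_\pm$ and $\Phi$.

\step3 Lemma \ref{L.flux}, applied on intervals $(t_1/\delta,t_2/\delta)$, gives $P_-\le Q_-$. By \eqref{eq:mean},
\[
P_+-P_-=Q_+-Q_-+\beta[W_B]_+-r,\qquad P_+\le\beta[W_B]_-.
\]
On $\{\bar u=0\}$ we have $r=0$ a.e., and as in Proposition \ref{P.upper} we obtain $P_+\le Q_+$ there. On $\{\bar u>0\}$ we have $\hat\xi^\delta\to1$. So for almost every $t$, with $A=\{\bar u(t)>0\}$, we have $\Phi=0$ on $A\cap B$ and $\Phi\le Q_++Q_-$ outside $A\cup B$. Passing to the limit in \eqref{eq:gap} we find
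\[
\int\Phi\le|A\triangle B|+(1-c|B|)\int\Phi.
\]
Therefore
\[
\|r(t)-\calR(B)\|_1\le2\int\Phi\le\frac{2|A\triangle B|}{c|B|}.
\]
We let $B\to A$ and use \eqref{eq:AB}. This shows that $\bar u$ solves \eqref{eq:hom}, and by Step 1 the whole family converges.
\end{proof}

\section{Examples for the critical mass and the condensation set}\label{S.examples}

By Theorem \ref{T.critical}(1) the critical state is identified as soon as one finds a fixed point of $\Psi$ whose mean drift has maximum zero.

\paragraph{A rotating gradient.}
Let $\Gamma$ be the unit sphere, $D=\infty$ and $K=0$. Consider, with a uniformly distributed phase,
\[
g(x,t)=\bar g\,\big(1+a\,x\cdot e(t)\big),\qquad e(t)=(\sin\vartheta\cos t,\ \sin\vartheta\sin t,\ \cos\vartheta),
\]
where $0<a<1$, $0<\bar g<1/(1+a)$ and $0<\vartheta\le\pi/2$. Let $W$ be the constant with $(1+W)\bar g(1+a\cos\vartheta)=1$. Then
\[
\beta[W](x)=-\frac{a\cos\vartheta}{1+a\cos\vartheta}\,(1-x_3).
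\]
The field $\Xi[W]$ rotates rigidly with the signal, so $\Psi(W)$ is constant, and it equals $W$ by \eqref{eq:flux}. Hence $W=W_c$. Proposition \ref{P.rhoc} gives $0<\rho_c<\infty$.

For $\vartheta<\pi/2$ the set $S$ is the north pole. Once the angular velocity $1/\delta$ exceeds $\rho_c/m$, a point mass forms there, although the maximum of the signal always stays at distance $\vartheta$ from it.

For $\vartheta=\pi/2$ we have $S=\Gamma$. With the longitude $\phi$, the reflection formula gives
\[
U_c(x,t)=a\sqrt{1-x_3^2}\,\big(1+\sin(t-\phi)\big),\qquad\rho_c=\pi^2a.
\]
So the cloud saturates at the angular velocity $\pi^2a/m$, and its maximum then lags behind that of the signal by a quarter of a turn.

\paragraph{Adaptation and the mean signal.}
Let $D=\infty$ and $K=0$. Then a spatially constant $W$ is a fixed point of $\Psi$ if and only if $\int(b[W]+Z[W])=0$. Replace $g$ by $\gamma g$ and $1+W$ by $(1+W)/\gamma$, where $\gamma$ is any stationary process, independent of $x$, with values in a compact subset of $(0,1]$. This changes neither $b$ nor $U$ nor $Z$. Hence $U_c$, $\rho_c$ and $S$ are not affected by arbitrary fluctuations of the overall strength of the signal. This is a time-dependent form of the adaptation property discussed in \cite{NRV26}.

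The mean signal does not have this invariance. For the rotating gradient with $\vartheta<\pi/2$ and $\gamma(t)=(2+\cos t)/3$ we find
\[
\E(\gamma g)=\tfrac23\bar g\,\big(1+a\,(x_3\cos\vartheta+\tfrac14x_1\sin\vartheta)\big).
\]
The protein still condenses at the north pole, which is now neither a maximum of the signal at any time nor a maximum of its mean.

\paragraph{Michaelis--Menten kinetics.}
Let $g$ be independent of time and not constant, and let $\eps>0$. We may take $\delta=\eps$ and $K=1$. For any $D$ the constants $\alpha\in(0,\alpha_*]$ are fixed points of $\Psi$, with $U[\alpha]=\alpha g/(1-(1+\alpha)g)$. Thus $W_c=\alpha_*$, $S=\{g=\gmax\}$ and
\[
\rho_c=(1-\gmax)\int_\Gamma\frac{g}{\gmax-g}\,d\sigma.
\]
If $m\to0$ with $m/\eps$ bounded away from zero, Theorem \ref{T.main} shows that the protein localizes completely at the maxima if and only if $m/\eps\to\infty$. In this case the localization proved in \cite{NRV26} for the free boundary problem already takes place before the limit $\eps\to0$.

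For $g\in C^{1,1}(\Gamma)$ the integral diverges, and localization sets in gradually as $m/\eps$ grows. If instead $S$ is finite and $\gmax-g\ge c\operatorname{dist}(\cdot,S)^q$ for some $q<2$, then $\rho_c<\infty$, and point masses appear as soon as $m/\eps$ exceeds $\rho_c$.

\end{document}
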